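\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cW{\mathcal W}
\def\bA{\mathbf A}
\def\fm{\mathfrak m}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Restricted sumsets in groups]{On the Alon--Nathanson--Ruzsa theorem and the inverse Erd\H os--Heilbronn problem in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\ldots,A_n$ be finite non-empty subsets of a nilpotent group $G$, no two of the same size. We prove that the products $a_1\cdots a_n$, with $a_i\in A_i$ pairwise distinct, take at least
$$
\min\Big\{|A_1|+\cdots+|A_n|-\binom{n+1}{2}+1,\ p(G)\Big\}
$$
values, where $p(G)$ is the least order of a non-identity element of $G$.
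For two subsets $A,B$ of an arbitrary finite group, we determine all exceptions to this bound. More generally, we prove the conjecture of Jayasuriya, Reich and Wheeler on the inverse Erd\H os--Heilbronn problem, except in the cases $|A|=|B|\in\{3,4\}$, where it is false.
We also show that the Combinatorial Nullstellensatz for products of linear forms extends to a finite group exactly when its order is a prime power.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, and let $A_1,\ldots,A_n$ be non-empty subsets of the cyclic group $\Z_p$. The Cauchy--Davenport theorem gives
\begin{equation}\label{CD}
|A_1+\cdots+A_n|\geq\min\{|A_1|+\cdots+|A_n|-n+1,\ p\}.
\end{equation}
If the summands are required to be distinct, we obtain the restricted sumset
$$
A_1\dotplus\cdots\dotplus A_n:=\{a_1+\cdots+a_n:\,a_i\in A_i,\ a_i\neq a_j\text{ for }i\neq j\}.
$$
Dias da Silva and Hamidoune \cite{DH94} proved that if all the $A_i$ equal one set $A$, then
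\begin{equation}\label{DH}
|A\dotplus\cdots\dotplus A|\geq\min\{n|A|-n^2+1,\ p\}.
\end{equation}
The case $n=2$ had been conjectured by Erd\H os and Heilbronn. Alon, Nathanson and Ruzsa \cite{ANR96} then found a more general theorem by the polynomial method: if $|A_1|,\ldots,|A_n|$ are pairwise distinct, then
\begin{equation}\label{ANR}
|A_1\dotplus\cdots\dotplus A_n|\geq\min\Big\{|A_1|+\cdots+|A_n|-\binom{n+1}2+1,\ p\Big\}.
\end{equation}

Now let $G$ be any group, written multiplicatively. Let $p(G)$ be the least order of a non-identity element, with $p(G)=\infty$ if $G$ is torsion-free. For $A_1,\ldots,A_n\subseteq G$, put
$$
A_1\odot\cdots\odot A_n:=\{a_1\cdots a_n:\,a_i\in A_i,\ a_i\neq a_j\text{ for }i\neq j\}.
$$
The inequality (\ref{CD}) holds in every finite group with $p(G)$ in place of $p$ (see \cite{Ka05a}). The corresponding problem for restricted sumsets is harder, because the polynomial method needs a field. K\'arolyi \cite{Ka04} extended the case $n=2$ of (\ref{DH}) to abelian groups, and Balister and Wheeler \cite{BW09} obtained
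\begin{equation}\label{BW}
|A\odot B|\geq\min\{|A|+|B|-3,\ p(G)\}
\end{equation}
in all finite groups. Du and Pan showed in \cite{DP17} that $3$ may be replaced by $2$ when $G$ is a finite nilpotent group and $A\neq B$. In \cite{DP24} they extended (\ref{DH}) to finite abelian groups for all $n$.

This leaves the general bound (\ref{ANR}). As far as we know, for $n\geq3$ it has been open even in cyclic groups of composite order. Our first result establishes it in all nilpotent groups.

\begin{theorem}\label{T1}
Let $G$ be a nilpotent group, finite or infinite. Let $A_1,\ldots,A_n$ be finite non-empty subsets of $G$ with pairwise distinct cardinalities. Then
\begin{equation}\label{main}
|A_1\odot\cdots\odot A_n|\geq\min\Big\{|A_1|+\cdots+|A_n|-\binom{n+1}2+1,\ p(G)\Big\}.
\end{equation}
\end{theorem}

Equality holds for $A_i=\{g,g^2,\ldots,g^{k_i}\}$, where $g$ has order $p(G)$ and the $k_i\leq p(G)$ are distinct. Other cardinalities are handled by passing to subsets. Namely, if the cardinalities, arranged in non-decreasing order, are $k_1,\ldots,k_n$, and $k_i\geq i$ for all $i$, then
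$$
|A_1\odot\cdots\odot A_n|\geq\min\Big\{1+\sum_{i=1}^n\min_{j\geq i}(k_j-j),\ p(G)\Big\}.
$$
This contains the theorem of \cite{DP24}.

Without nilpotency, (\ref{main}) can fail already for $n=2$. Consider two sets of sizes $k$ and $l$ of the form
\begin{equation}\label{prog}
A=\{g,gq,\ldots,gq^{k-1}\},\quad B=\{g,qg,\ldots,q^{l-1}g\},\quad gq^{k-1}=q^{l-1}g.
\end{equation}
They satisfy $|A\odot B|\leq k+l-3$, and Jayasuriya, Reich and Wheeler \cite{JRW} found such a pair with $k=5$ and $l=9$ in a group of order $23\cdot47^2$. Following a suggestion of K\'arolyi, they conjectured that in a finite non-nilpotent group, when $k,l\geq3$ and $k+l-3<p(G)$, every pair attaining equality in (\ref{BW}) has the form (\ref{prog}).

For $A=B$, and also for nilpotent $G$, the extremal pairs are known from \cite{DP17} together with K\'arolyi's inverse theorem \cite{Ka05b}; see also \cite{Ka09}. In \cite[Section 7]{JRW} the conjecture is announced for $k,l>10$ and $p(G)>(2k+2l)^{k+l}$. As in the abelian case, the sizes $k=l=3$ and $k=l=4$ must be excluded: if $h$ has prime order at least $11$, then $A=B=\{1,h,h^3\}$ and $A=B=\{1,h,h^3,h^4\}$ have $2k-3$ restricted products and are not of the form (\ref{prog}). We prove the conjecture for all the other sizes.

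\begin{theorem}\label{T2}
Let $A$ and $B$ be subsets of a finite group $G$, with $|A|=k\geq2$, $|B|=l\geq2$ and $k+l-3<p(G)$. Assume that $k\neq l$ or $k=l\geq5$. Then
$$
|A\odot B|=k+l-3
$$
if and only if (\ref{prog}) holds for some $g,q\in G$.
\end{theorem}

In particular, for $n=2$ the pairs (\ref{prog}) are the only exceptions to (\ref{main}) in finite groups.

For $p$-groups, the proof of Theorem \ref{T1} applies to much more general restrictions. By a \emph{word} over $G$ we mean an expression
$$
w(x_1,\ldots,x_n)=c_0x_{i_1}^{e_1}c_1\cdots x_{i_t}^{e_t}c_t\qquad(c_j\in G,\ e_j\in\Z).
$$
Its \emph{linear form} is $L_w=e_1x_{i_1}+\cdots+e_tx_{i_t}\in\Z[x_1,\ldots,x_n]$. For a finite family $\cW$ of words, with repetitions allowed, put $P_{\cW}=\prod_{w\in\cW}L_w$. When $G=\Z_p$, property (2) below is Alon's Combinatorial Nullstellensatz \cite{Al99} for products of linear polynomials.

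\begin{theorem}\label{T3}
For a non-trivial finite group $G$, the following are equivalent.

\medskip\noindent{\rm(1)} The order of $G$ is a prime power.

\medskip\noindent{\rm(2)} Whenever the coefficient of a monomial $x_1^{e_1}\cdots x_n^{e_n}$ in $P_{\cW}$ is prime to $|G|$, and $A_1,\ldots,A_n\subseteq G$ satisfy $|A_i|>e_i$, there exist $a_i\in A_i$ such that $w(a_1,\ldots,a_n)\neq1$ for all $w\in\cW$.
\end{theorem}

So a bound obtained in characteristic $p$ by applying the Nullstellensatz to a product of linear polynomials, with integer coefficients on the variables, carries over to every finite $p$-group. As an example, we extend a theorem of Hou and Sun \cite{HS02} on fields.

\begin{corollary}\label{HS}
Let $A_1,\ldots,A_n$ be $k$-element subsets of a finite $p$-group $G$, and let $S_{ij}\subseteq G$ satisfy $|S_{ij}|\leq h$ for $i\neq j$. Put $M=n(k-1)-hn(n-1)$. If $p>\max\{hn,M\}$, then
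$$
|\{a_1\cdots a_n:\,a_i\in A_i,\ a_ia_j^{-1}\notin S_{ij}\text{ for }i\neq j\}|\geq M+1.
$$
\end{corollary}

As in \cite{Ka04,BW09,DP17}, our proofs divide the sets into their intersections with the cosets of a subgroup. We treat the sizes of these pieces as multiplicities in the multiset Nullstellensatz of K\'os and R\'onyai \cite{KR12}. This selects one piece of each set on which the polynomial condition still holds, so the step can be repeated. In Theorem \ref{T1} the characteristic may change from step to step. This does no harm, because every non-zero coefficient that occurs divides $m!$ for some $m<p(G)$.

\section{Proof of Theorem \ref{T1}}

The first lemma is a form of the Nullstellensatz for multisets \cite{KR12}. We include its short proof.

\begin{lemma}\label{KR}
Let $Y_1,\ldots,Y_n$ be finite non-empty subsets of a field $F$. Let
$$
\phi_i(x)=\prod_{y\in Y_i}(x-y)^{k_i(y)},\qquad k_i(y)\geq1,\qquad k_i=\deg\phi_i,
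$$
and let $I$ be the ideal $(\phi_1(x_1),\ldots,\phi_n(x_n))$ of $F[x_1,\ldots,x_n]$.

\medskip\noindent{\rm(1)} If $f\in I$ and $\deg f\leq d$, then $f=\sum_iP_i\phi_i(x_i)$ with $\deg P_i\leq d-k_i$. In particular, the homogeneous component of $f$ of degree $d$ lies in $(x_1^{k_1},\ldots,x_n^{k_n})$.

\medskip\noindent{\rm(2)} $I$ is the intersection of the ideals $\big((x_1-y_1)^{k_1(y_1)},\ldots,(x_n-y_n)^{k_n(y_n)}\big)$ over all $(y_1,\ldots,y_n)\in Y_1\times\cdots\times Y_n$.
\end{lemma}

\begin{proof}
The quotient by $I$ is the tensor product of the algebras $F[x_i]/(\phi_i(x_i))$. Applying the Chinese remainder theorem to each factor gives (2). Also, the monomials $x_1^{e_1}\cdots x_n^{e_n}$ with all $e_i<k_i$ form a basis of the quotient. Division by the monic polynomials $\phi_i(x_i)$ gives $f=\sum_iP_i\phi_i(x_i)+R$, where $\deg P_i\leq d-k_i$ and $R$ is a combination of these monomials. If $f\in I$, then $R=0$.
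\end{proof}

Let $H$ be a normal subgroup of a group $G$. An \emph{$H$-box} is a product $\bA=A_1\times\cdots\times A_n$ of finite non-empty subsets of $G$, each contained in a single coset of $H$. On an $H$-box every word is constant modulo $H$. Let $\cW(\bA,H)$ be the subfamily of those $w\in\cW$ which map $\bA$ into $H$. For a commutative ring $R$, let $\fm_R(\bA)$ be the ideal of $R[x_1,\ldots,x_n]$ generated by $x_1^{|A_1|},\ldots,x_n^{|A_n|}$.

\begin{lemma}\label{descent}
Let $K\subseteq H$ be normal subgroups of $G$ such that $H/K$ is central in $G/K$ and embeds in the additive group of a field $F$. Let $\bA$ be an $H$-box with
$$
P_{\cW(\bA,H)}\notin\fm_F(\bA).
$$
Then there is a $K$-box $\bA'\subseteq\bA$ with
$$
P_{\cW(\bA',K)}\notin\fm_F(\bA').
$$
\end{lemma}

\begin{proof}
Let $\pi:H\to F$ be a homomorphism with kernel $K$. Fix $(b_1,\ldots,b_n)\in\bA$, and put $\pi_i(a)=\pi(b_i^{-1}a)$ for $a\in A_i$. For $w\in\cW(\bA,H)$, define
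$$
\ell_w=L_w+\pi\big(w(b_1,\ldots,b_n)\big)\in F[x_1,\ldots,x_n].
$$
If $(a_1,\ldots,a_n)\in\bA$, then the elements $b_i^{-1}a_i$ are central modulo $K$. Therefore
\begin{equation}\label{linear}
\pi\big(w(a_1,\ldots,a_n)\big)=\ell_w\big(\pi_1(a_1),\ldots,\pi_n(a_n)\big).
\end{equation}

Put
$$
f=\prod_{w\in\cW(\bA,H)}\ell_w,\qquad \phi_i(x)=\prod_{a\in A_i}(x-\pi_i(a)).
$$
The top homogeneous component of $f$ is $P_{\cW(\bA,H)}$. So $f\notin(\phi_1(x_1),\ldots,\phi_n(x_n))$ by Lemma \ref{KR}(1). By Lemma \ref{KR}(2), there are $y_i\in\pi_i(A_i)$ such that, with $A_i'=\{a\in A_i:\pi_i(a)=y_i\}$,
\begin{equation}\label{local}
f\notin\big((x_1-y_1)^{|A_1'|},\ldots,(x_n-y_n)^{|A_n'|}\big).
\end{equation}

The product $\bA'=A_1'\times\cdots\times A_n'$ is a $K$-box. By (\ref{linear}), the family $\cW(\bA',K)$ consists of those $w\in\cW(\bA,H)$ for which $\ell_w(y_1,\ldots,y_n)=0$. For these words, $\ell_w=L_w(x_1-y_1,\ldots,x_n-y_n)$. Hence
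$$
P_{\cW(\bA',K)}(x_1-y_1,\ldots,x_n-y_n)
$$
divides $f$, and so it lies outside the ideal in (\ref{local}). A translation of the variables finishes the proof.
\end{proof}

The next lemma allows us to change the field between two applications of Lemma \ref{descent}. For a partition with one block, formula (\ref{coef}) is the one used in \cite{ANR96}.

\begin{lemma}\label{smooth}
Fix a partition of $\{1,\ldots,n\}$, and write $i\sim j$ if $i$ and $j$ are in the same block. Let $m\geq0$ and
\begin{equation}\label{shape}
P=(x_1+\cdots+x_n)^m\prod_{i<j,\ i\sim j}(x_j-x_i).
\end{equation}
If $e_1+\cdots+e_n=\deg P$, then the coefficient of $x_1^{e_1}\cdots x_n^{e_n}$ in $P$ is
\begin{equation}\label{coef}
\frac{m!}{e_1!\cdots e_n!}\prod_{i<j,\ i\sim j}(e_j-e_i).
\end{equation}
Moreover, every non-zero coefficient of $P$ divides $m!$.
\end{lemma}

\begin{proof}
Consider first a block $\{1,\ldots,h\}$. Expanding the Vandermonde determinant, we see that the coefficient of $x_1^{e_1}\cdots x_h^{e_h}$ in $\exp(x_1+\cdots+x_h)\prod_{i<j\leq h}(x_j-x_i)$ is
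$$
\det\Big(\frac{e_i(e_i-1)\cdots(e_i-j+2)}{e_i!}\Big)_{1\leq i,j\leq h}
=\frac{\prod_{i<j\leq h}(e_j-e_i)}{e_1!\cdots e_h!}.
$$
Multiplying over the blocks gives the coefficient in $P/m!$, and (\ref{coef}) follows.

If (\ref{coef}) is non-zero, then the $e_i$ are distinct within each block. For fixed $j$, the numbers $e_j-e_i$ with $i\sim j$ and $e_i<e_j$ are then distinct members of $\{1,\ldots,e_j\}$, so their product divides $e_j!$. Thus the integer (\ref{coef}) equals $\pm m!/D$ for some positive integer $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Passing to the subgroup generated by the $A_i$ does not decrease $p(G)$, so let $G$ be finitely generated. By the standard structure theory of nilpotent groups \cite[Section 5.2]{Ro96}, the elements of finite order form a finite normal subgroup $T$, and $G/T$ has a central series with infinite cyclic factors. We continue it below $T$ by intersecting a central series of $G$ with $T$ and refining. The result is a central series
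$$
G=G_0\supseteq G_1\supseteq\cdots\supseteq G_r=\{1\}
$$
in which every factor is infinite cyclic or has prime order at least $p(G)$. So $G_t/G_{t+1}$ embeds in the additive group of a field $F_t$, where $F_t=\Q$ or $F_t=\F_p$ with $p\geq p(G)$.

Let $C=A_1\odot\cdots\odot A_n$ and $m=|C|$. Assume, contrary to (\ref{main}), that
$$
m<p(G)\qquad\text{and}\qquad m\leq|A_1|+\cdots+|A_n|-\binom{n+1}2.
$$
Let $\cW$ consist of the words
$$
x_jx_i^{-1}\quad(1\leq i<j\leq n),\qquad x_1\cdots x_nc^{-1}\quad(c\in C).
$$
By the definition of $C$, at every point of $\bA_0=A_1\times\cdots\times A_n$ some word of $\cW$ takes the value $1$. We shall find $G_t$-boxes $\bA_t\subseteq\bA_0$, for $0\leq t\leq r$, such that
\begin{equation}\label{inv}
P_{\cW(\bA_t,G_t)}\notin\fm_{\Z}(\bA_t).
\end{equation}

For $t=0$, start from the distinct numbers $e_i=|A_i|-1$, whose sum is at least $m+\binom n2$. As long as their sum exceeds $\binom n2$, one of them can be lowered by $1$ while they stay distinct and non-negative. So there are distinct integers $0\leq e_i<|A_i|$ with sum $m+\binom n2$. By (\ref{coef}), the monomial $x_1^{e_1}\cdots x_n^{e_n}$ occurs in $P_\cW$. This proves (\ref{inv}) for $t=0$.

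Assume (\ref{inv}) for some $t<r$. The word $x_jx_i^{-1}$ belongs to $\cW(\bA_t,G_t)$ exactly when the $i$th and $j$th factors of $\bA_t$ lie in the same coset of $G_t$. This is an equivalence relation on the indices. Hence $P_{\cW(\bA_t,G_t)}$ has the form (\ref{shape}), with an exponent at most $m$. By Lemma \ref{smooth} its non-zero coefficients divide $m!$, so they remain non-zero in $F_t$. Thus
$$
P_{\cW(\bA_t,G_t)}\notin\fm_{F_t}(\bA_t).
$$
Lemma \ref{descent} now provides a $G_{t+1}$-box $\bA_{t+1}\subseteq\bA_t$ which satisfies (\ref{inv}) over $F_t$, and therefore over $\Z$.

Finally, $\bA_r$ is a single point, so $\fm_\Z(\bA_r)=(x_1,\ldots,x_n)$. By (\ref{inv}), the family $\cW(\bA_r,\{1\})$ is empty. So no word of $\cW$ takes the value $1$ at this point, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We need two known inequalities.

\begin{lemma}\label{known}
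Let $X$ and $Y$ be non-empty subsets of a finite group $G$.

\medskip\noindent{\rm(1) (See \cite{Ka05a}.)} We have $|XY|\geq\min\{|X|+|Y|-1,\,p(G)\}$.

\medskip\noindent{\rm(2) (\cite{BW09}.)} If $\theta$ is an automorphism of $G$ of odd order, then
$$
|\{x\theta(y):\,x\in X,\ y\in Y,\ x\neq y\}|\geq\min\{|X|+|Y|-3,\ p(G)\}.
$$
\end{lemma}

\begin{lemma}[{cf. \cite[Lemma 2.1]{DP17}}]\label{hall}
Let $\{u_1,\ldots,u_r\}$ and $Y$ be non-empty subsets of a finite field of characteristic $p$, with $r+|Y|-1\leq p$. Then there are $y_2,\ldots,y_r\in Y$ such that $u_2+y_2,\ldots,u_r+y_r$ are distinct and lie outside $u_1+Y$.
\end{lemma}

\begin{proof}
For $J\subseteq\{2,\ldots,r\}$, apply Lemma \ref{known}(1) to $\{u_1\}\cup\{u_i:i\in J\}$ and $Y$. It shows that the sets $(u_i+Y)\setminus(u_1+Y)$ with $i\in J$ have at least $|J|$ elements in their union. Now use Hall's marriage theorem.
\end{proof}

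The algebraic part of the proof is an inverse theorem for polynomials, whose roots need not be distinct. The idea of comparing a solution with the progression that has the same first two elementary symmetric functions is due to K\'arolyi \cite{Ka05b}.

\begin{proposition}\label{poly}
Let $a$ and $b$ be integers with $1\leq a<b$ or $a=b\geq4$, and put $N=a+b$. Let $F$ be an algebraically closed field of characteristic $p>N$, with $p\nmid2a+b$. Let $\phi_1,\phi_2,\phi_3\in F[x]$ be monic of degrees $a+1$, $b+1$ and $N-1$, respectively. If
\begin{equation}\label{ideal}
(bx-ay)\,\phi_3(x+y)\in\big(\phi_1(x),\phi_2(y)\big),
\end{equation}
then there are $\xi,\eta\in F$ such that
\begin{equation}\label{model}
\phi_1(x)=\prod_{i=0}^a(x-a\xi-i\eta),\qquad \phi_2(x)=\prod_{j=0}^b(x-b\xi-j\eta).
\end{equation}
\end{proposition}

\begin{proof}
Note that $b\geq2$, that $p\geq5$, and that $1,\ldots,N$ are invertible in $F$. We shall use the identity
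\begin{equation}\label{top}
(bx-ay)(x+y)^{N-1}=\sum_{i=0}^N(i-a)\binom Nix^iy^{N-i}.
\end{equation}

For $\xi,\eta\in F$, let $\phi_1^*$ and $\phi_2^*$ be the right-hand sides in (\ref{model}), and let
$$
\phi_3^*(x)=\prod_{s=1}^{N-1}(x-N\xi-s\eta).
$$
These three polynomials satisfy (\ref{ideal}). If $\eta\neq0$, this follows from Lemma \ref{KR}(2), because $(bx-ay)\phi_3^*(x+y)$ vanishes at all the points $(a\xi+i\eta,b\xi+j\eta)$. If $\eta=0$, it follows from (\ref{top}) by a translation, because the term with $i=a$ is zero.

The roots of $\phi_1^*$ have mean $a\xi+a\eta/2$, and the squares of their differences from the mean have sum $a(a+1)(a+2)\eta^2/12$. Since $a+2\leq N$, we can choose $\xi$ and $\eta$ so that these two quantities are the same as for $\phi_1$. Then $\deg(\phi_1-\phi_1^*)\leq a-2$.

Assume that $(\phi_1,\phi_2)\neq(\phi_1^*,\phi_2^*)$. Let $d$ be the largest integer such that
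$$
\deg(\phi_\nu-\phi_\nu^*)\leq\deg\phi_\nu-d\qquad(\nu=1,2,3).
$$
Let $\alpha,\beta,\delta$ be the coefficients of $x^{\deg\phi_\nu-d}$ in $\phi_\nu-\phi_\nu^*$ for $\nu=1,2,3$, taken as $0$ if the exponent is negative. Then $1\leq d\leq b+1$, and $\alpha,\beta,\delta$ are not all zero. Moreover, $\alpha=0$ unless $3\leq d\leq a+1$.

By Lemma \ref{KR}(1), we can write
$$
(bx-ay)\phi_3(x+y)=\phi_1(x)P+\phi_2(y)Q,\qquad \deg P\leq b-1,\quad\deg Q\leq a-1.
$$
Let $P_0$ and $Q_0$ be the homogeneous components of $P$ and $Q$ of degrees $b-1$ and $a-1$. Then $x^{a+1}P_0$ is the part of the sum (\ref{top}) with $i>a$, and $y^{b+1}Q_0$ is the part with $i<a$. The polynomial
$$
(bx-ay)\,(\phi_3-\phi_3^*)(x+y)-(\phi_1-\phi_1^*)(x)\,P-(\phi_2-\phi_2^*)(y)\,Q
$$
has degree at most $N-d$ and belongs to $(\phi_1^*(x),\phi_2^*(y))$. So Lemma \ref{KR}(1) gives
$$
\delta(bx-ay)(x+y)^{N-1-d}-\alpha x^{a+1-d}P_0-\beta y^{b+1-d}Q_0\in(x^{a+1},y^{b+1}).
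$$
Take the coefficient of $x^{a-j}y^{b-d+j}$, and multiply it by $(a-j)!\,(b-d+j)!/N!$. We obtain
\begin{equation}\label{system}
\varepsilon(ad-Nj)=\alpha V_j-\beta U_j\qquad\text{for }\max\{0,d-b\}\leq j\leq\min\{a,d\},
\end{equation}
where
$$
U_j=\frac{j\,(b-d+j)!}{(b+j)!},\qquad V_j=\frac{(d-j)\,(a-j)!}{(a+d-j)!},\qquad \varepsilon=\frac{(N-1-d)!}{N!}\,\delta.
$$
If $d=N$, then $\delta=0$ and we put $\varepsilon=0$. Thus $\alpha,\beta,\varepsilon$ are not all zero. We reach a contradiction in each of the following four cases.

\medskip\noindent(I) $d\leq b$ and $\alpha=0$.\medskip

Taking $j=0$ in (\ref{system}) gives $\varepsilon=0$. Then $j=1$ gives $\beta=0$.

\medskip\noindent(II) $d\leq b$ and $\alpha\neq0$.\medskip

Here $3\leq d\leq a+1$, so (\ref{system}) holds for $j=0,1,2$. From $j=0$ we get $\alpha V_0=\varepsilon ad$. Hence $\varepsilon\neq0$, and
$$
\alpha V_1=\varepsilon(d-1)(a+d),\qquad \alpha V_2=\varepsilon\,\frac{(d-2)(a+d)(a+d-1)}{a-1}.
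$$
From $j=1$ we get $\beta U_1=\varepsilon(b+d^2-d)$, and so
$$
\beta U_2=\varepsilon\,\frac{2(b+d^2-d)(b-d+2)}{b+2}.
$$
Now the equation for $j=2$ reads
$$
0=\alpha V_2-\beta U_2-\varepsilon(ad-2N)=\varepsilon\,\frac{(d-2)\,d\,(d+1)(2a+b)}{(a-1)(b+2)}.
$$
This is impossible, since $d+1\leq N$ and $p\nmid2a+b$.

\medskip
In the remaining cases $d=b+1$. Then (\ref{system}) holds for $1\leq j\leq a$, and $U_j=j!/(b+j)!$. For $1\leq j\leq a-2$, put
$$
W_j=U_j-2U_{j+1}+U_{j+2}=\frac{b(b+1)\,j!}{(b+j+2)!}\neq0.
$$

\medskip\noindent(III) $d=b+1$ and $a<b$.\medskip

Here $\alpha=0$. If $a=1$, then $d=N$ and $\varepsilon=0$, so $j=1$ gives $\beta=0$. If $a=2$, then the equations for $j=1,2$ are
$$
b\varepsilon=-\frac{\beta}{(b+1)!},\qquad \varepsilon=\frac{\beta}{(b+2)!}.
$$
They imply $2(b+1)\beta=0$, so $\beta=\varepsilon=0$. If $a\geq3$, then the second difference of (\ref{system}) gives $\beta W_1=0$. So $\beta=0$, and the first difference gives $N\varepsilon=0$.

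\medskip\noindent(IV) $d=b+1$ and $a=b\geq4$.\medskip

Now $V_j=U_{b+1-j}$. The second differences of (\ref{system}) at $j=1$ and $j=2$ give
$$
\alpha W_{b-2}=\beta W_1,\qquad \alpha W_{b-3}=\beta W_2.
$$
This system is non-singular, because
$$
1-\frac{W_2W_{b-2}}{W_1W_{b-3}}=1-\frac{2}{b+4}\cdot\frac{b-2}{2b}=\frac{(b+1)(b+2)}{b(b+4)}\neq0.
$$
So $\alpha=\beta=0$, and then $\varepsilon=0$ as in (III).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $C=A\odot B$ and $m=k+l-3$. If (\ref{prog}) holds, then $C\subseteq\{gq^sg:1\leq s\leq m\}$, and (\ref{BW}) shows that $|C|=m$.

Conversely, assume that $|C|=m$. The hypotheses and the conclusion are preserved when $(A,B)$ is replaced by $(B^{-1},A^{-1})$, so let $k\leq l$. Since $p(G)>m\geq2$, the order of $G$ is odd. Hence $G$ is solvable by the Feit--Thompson theorem \cite{FT63}.

We first pass to a field, as in \cite{BW09}. Fix $z\in A$. Let $H$ be minimal among the subgroups which are normalized by $z$ and satisfy $A\cup B\subseteq Hz$. Then $H\neq\{1\}$, so some prime $p\geq p(G)$ divides the order of $H/[H,H]$. Let $F$ be an algebraic closure of $\F_p$. Conjugation by $z$ acts linearly on the non-zero finite-dimensional space ${\rm Hom}(H,F)$. An eigenvector is a non-zero homomorphism $\pi:H\to F$ with
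$$
\pi(zhz^{-1})=\gamma\,\pi(h)\qquad(h\in H).
$$
The multiplicative order of $\gamma$ divides $|G|$. In particular, it is odd.

For $g\in Hz$ put $\bar g=\pi(gz^{-1})$, and for $c\in Hz^2$ put $\tilde c=\pi(cz^{-2})$. Then
$$
\widetilde{gh}=\bar g+\gamma\bar h\qquad(g\in A,\ h\in B).
$$
Let $\bar A$ and $\bar B$ be the images of $A$ and $B$. We have $\bar z=0$, and the kernel of $\pi$ is a proper subgroup of $H$ normalized by $z$. So the minimality of $H$ gives
\begin{equation}\label{split}
|\bar A\cup\bar B|\geq2.
\end{equation}

For $u\in F$, define
$$
k(u)=|\{g\in A:\bar g=u\}|,\qquad l(u)=|\{h\in B:\bar h=u\}|,
$$
and let $m(u)=|\{c\in C:\tilde c=u\}|$. Every $m(u)$ is less than $p(G)$. Hence for $u\in\bar A$ and $v\in\bar B$, Lemma \ref{known} yields
\begin{equation}\label{cell}
m(u+\gamma v)\geq\begin{cases}
k(u)+l(v)-1,&\text{if }u\neq v,\\
\max\{k(u)+l(v)-3,\ k(u)-1,\ l(v)-1\},&\text{if }u=v.
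\end{cases}
\end{equation}
The bounds $k(u)-1$ and $l(v)-1$ come from fixing one factor of the product. When we apply Lemmas \ref{known} and \ref{hall} to subsets of $F$, we do so in a finite subfield containing $\bar A$, $\bar B$ and $\gamma$.

\medskip\noindent(I) $|\bar A|<k$ and $|\bar B|<l$.\medskip

We show that this case does not occur. We count from a largest piece of $A$ with the help of Lemma \ref{hall}, as Du and Pan do in \cite{DP16,DP17}. Let $r=|\bar A|$ and $s=|\bar B|$. The argument is symmetric in the two sets and does not use $k\leq l$, so we may take $s\geq r$. If $s=1$, then $\bar A$ and $\bar B$ are different singletons by (\ref{split}), and (\ref{cell}) gives $m\geq k+l-1$. Thus $s\geq2$.

Write $\bar A=\{u_1,\ldots,u_r\}$, where $t=k(u_1)\geq2$ is maximal. Since $r+s-1\leq m<p$, Lemma \ref{hall} provides $v_2,\ldots,v_r\in\bar B$ such that the elements $u_i+\gamma v_i$ are distinct and lie outside $u_1+\gamma\bar B$. By (\ref{cell}),
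\begin{align}
m&\geq\sum_{v\in\bar B}m(u_1+\gamma v)+\sum_{i=2}^rm(u_i+\gamma v_i)\notag\\
&\geq\Big(\sum_{v\in\bar B}(t+l(v)-1)\Big)-2+\sum_{i=2}^r(k(u_i)-1)\label{count}\\
&=m+(s-1)(t-1)-(r-1).\notag
\end{align}
Hence $t=2$, $r=s$, and equality holds throughout. By (\ref{cell}), the full loss of $2$ in (\ref{count}) requires $l(u_1)\geq2$.

Since $r=s$, the same reasoning applies with the two sets interchanged. So all the numbers $k(u)$ and $l(u)$ are at most $2$, and
$$
D:=\{u:\,k(u)=2\}=\{u:\,l(u)=2\}.
$$
Thus $k=l=r+|D|$, and our hypothesis gives $k\geq5$.

Any $u\in D$ can serve as $u_1$. Equality in (\ref{count}) then shows that
\begin{equation}\label{levels}
\{w:\,m(w)=2\}=u+\gamma(\bar B\setminus D),\qquad \{w:\,m(w)=3\}=u+\gamma(D\setminus\{u\}).
\end{equation}
If $|D|\geq2$, the first set in (\ref{levels}) is invariant under a non-zero translation. It has fewer than $p$ elements, so it is empty, and $|D|=r=k/2\geq3$. By the second equality in (\ref{levels}),
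$$
|\{u+\gamma v:\,u,v\in D,\ u\neq v\}|=r-1<\min\{2r-3,p\}.
$$
This contradicts Lemma \ref{known}(2). If $|D|=1$, then $r=k-1\geq4$, and equality in (\ref{count}) shows that $m(w)=0$ outside $u_1+\gamma\bar B$. So
$$
|\{u+\gamma v:\,u\in\bar A,\ v\in\bar B,\ u\neq v\}|\leq r<\min\{2r-3,p\},
$$
which again contradicts Lemma \ref{known}(2).

\medskip\noindent(II) $|\bar A|=k$ or $|\bar B|=l$.\medskip

Now $\min\{k(u),l(u)\}=1$ for $u\in\bar A\cap\bar B$. So the second bound in (\ref{cell}) equals $k(u)+l(v)-2$. Consequently, at each point $(u,v)\in\bar A\times\bar B$, at least $k(u)+l(v)-1$ of the linear factors of
$$
f=(x-y)\prod_{c\in C}(x+\gamma y-\tilde c)
$$
vanish. Thus $f\in((x-u)^{k(u)},(y-v)^{l(v)})$, and Lemma \ref{KR}(2) gives
\begin{equation}\label{member}
f\in\Big(\prod_{g\in A}(x-\bar g),\ \prod_{h\in B}(y-\bar h)\Big).
\end{equation}

Put $a=k-1$, $b=l-1$ and $N=a+b$, so that $N=m+1\leq p(G)\leq p$. By Lemma \ref{KR}(1), the coefficient of $x^ay^b$ in $f$ is zero. This coefficient is
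$$
\frac{(N-1)!}{a!\,b!}\,\gamma^{b-1}(a\gamma-b).
$$
Hence $\gamma=b/a\in\F_p$. As $\gamma\neq-1$, we have $p>N$.

If $a<b$, then $\gamma\neq1$. Its order divides both $|G|$ and $(p-1)/2$, so $p>2p(G)\geq2N>2a+b$. If $a=b\geq4$, then $p>2a$ and $2a+b=3a$. In both cases $p\nmid2a+b$.

After replacing $x$ by $x/a$ and $y$ by $y/b$, the relation (\ref{member}) takes the form (\ref{ideal}). By Proposition \ref{poly}, we can write $A=\{g_0,\ldots,g_a\}$ and $B=\{h_0,\ldots,h_b\}$ with
$$
\bar g_i=\xi+\frac{i\eta}{a},\qquad \bar h_j=\xi+\frac{j\eta}{b}.
$$
Here $\eta\neq0$ by (\ref{split}).

It remains to lift this structure to $G$. Since
$$
\widetilde{g_ih_j}=(1+\gamma)\xi+\frac{(i+j)\eta}{a},
$$
products with different values of $i+j$ are different. Call the pair $(i,j)$ \emph{forbidden} if $g_i=h_j$. Such a pair satisfies $Ni\equiv a(i+j)\pmod p$, so each value of $i+j$ has at most one forbidden pair. Each of the values $1,\ldots,N-1$ is taken by at least two pairs, and therefore contributes an element to $C$. But $|C|=N-1$. It follows that
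\begin{equation}\label{ends}
g_0=h_0,\qquad g_a=h_b,
\end{equation}
and that non-forbidden pairs with the same sum $i+j$ have the same product.

Put $q_i=g_{i-1}^{-1}g_i$ for $1\leq i\leq a$, and $q_j'=h_jh_{j-1}^{-1}$ for $1\leq j\leq b$. Form a bipartite graph with left vertices $1,\ldots,a$ and right vertices $1,\ldots,b$, joining $i$ to $j$ if neither $(i,j-1)$ nor $(i-1,j)$ is forbidden. Along an edge we have $g_ih_{j-1}=g_{i-1}h_j$, that is, $q_i=q_j'$.

This graph is connected. Indeed, no two forbidden pairs have the same first coordinate or the same second coordinate. The pairs $(0,0)$ and $(a,b)$ remove no edge from the complete bipartite graph. Any other forbidden pair $(i,j)$ has $0<i<a$ and $0<j<b$, and removes the edges $(i,j+1)$ and $(i+1,j)$. So each vertex loses at most two edges, and the left vertex $1$ loses at most one. If $a=1$, no edge is removed. If $a=2$, then $b\geq3$ and at most two disjoint edges are removed, which leaves a connected graph. If $a\geq3$, then $b\geq4$. In this case each left vertex has a common neighbour with the left vertex $1$, and each right vertex has a neighbour.

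Therefore all the $q_i$ and $q_j'$ equal one element $q$. So $g_i=g_0q^i$ and $h_j=q^jh_0$. Together with (\ref{ends}), this is (\ref{prog}).
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $G$ be a finite $p$-group, and let $\cW$ and $A_1,\ldots,A_n$ satisfy the hypotheses in (2). Then $P_\cW\notin\fm_{\F_p}(\bA)$, where $\bA=A_1\times\cdots\times A_n$. Choose a central series of $G$ whose factors all have order $p$, and apply Lemma \ref{descent} with $F=\F_p$ to each factor in turn. We arrive at a box $\bA'\subseteq\bA$, consisting of a single point, with
$$
P_{\cW(\bA',\{1\})}\notin(x_1,\ldots,x_n).
$$
So $\cW(\bA',\{1\})$ is empty, and no word of $\cW$ takes the value $1$ at this point. This proves (2).

Conversely, let $p$ and $q$ be distinct primes dividing $|G|$. Choose $u,v\in G$ of orders $p$ and $q$, and integers $\alpha,\beta$ with $q\alpha+p\beta=1$. Take $A_1=A_3=\{1,u\}$ and $A_2=\{1,v\}$, and let $\cW$ consist of the three words
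$$
x_1^px_3,\qquad x_2^qx_3u^{-1},\qquad x_1^\alpha x_2^\beta.
$$
The coefficient of $x_1x_2x_3$ in
$$
P_\cW=(px_1+x_3)(qx_2+x_3)(\alpha x_1+\beta x_2)
$$
is $q\alpha+p\beta=1$. On $A_1\times A_2\times A_3$, however, the first word equals $1$ when $x_3=1$, and the second equals $1$ when $x_3=u$. So (2) fails.\qed

\begin{proof}[Proof of Corollary \ref{HS}]
We may assume that $M\geq0$. Let $C$ be the set in question, and assume that $|C|\leq M$. Take the words $x_ix_j^{-1}s^{-1}$ with $s\in S_{ij}$, and the words $x_1\cdots x_nc^{-1}$ with $c\in C$. At every point of $A_1\times\cdots\times A_n$, one of them takes the value $1$. Adding copies of $x_ix_j^{-1}$ and of $x_1\cdots x_n$ if necessary, we get a family $\cW$ with
$$
P_\cW=\pm(x_1+\cdots+x_n)^M\prod_{i<j}(x_i-x_j)^{2h}.
$$
Hou and Sun \cite{HS02} showed that the coefficient of $x_1^{k-1}\cdots x_n^{k-1}$ in this polynomial is, up to sign,
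$$
\frac{M!}{(h!)^n}\prod_{j=1}^n\frac{(jh)!}{(k-1-(j-1)h)!}.
$$
This integer is prime to $p$, because $p>\max\{hn,M\}$. This contradicts Theorem \ref{T3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al99} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. {\bf 8} (1999), 7--29.

\bibitem{ANR96} N. Alon, M. B. Nathanson and I. Z. Ruzsa, \emph{The polynomial method and restricted sums of congruence classes}, J. Number Theory {\bf 56} (1996), 404--417.

\bibitem{BW09} P. Balister and J. P. Wheeler, \emph{The Erd\H os--Heilbronn problem for finite groups}, Acta Arith. {\bf 140} (2009), 105--118.

\bibitem{DH94} J. A. Dias da Silva and Y. O. Hamidoune, \emph{Cyclic spaces for Grassmann derivatives and additive theory}, Bull. London Math. Soc. {\bf 26} (1994), 140--146.

\bibitem{DP16} S. Du and H. Pan, \emph{On the generalized restricted sumsets in abelian groups}, arXiv:1609.02833.

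\bibitem{DP17} S. Du and H. Pan, \emph{Restricted sumsets in finite nilpotent groups}, Acta Arith. {\bf 178} (2017), no. 2; arXiv:1206.6160.

\bibitem{DP24} S. Du and H. Pan, \emph{The restricted sumsets in finite abelian groups}, arXiv:2403.03549.

\bibitem{FT63} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. {\bf 13} (1963), 775--1029.

\bibitem{HS02} Q.-H. Hou and Z.-W. Sun, \emph{Restricted sums in a field}, Acta Arith. {\bf 102} (2002), 239--249.

\bibitem{JRW} S. M. Jayasuriya, S. D. Reich and J. P. Wheeler, \emph{On the inverse Erd\H os--Heilbronn problem for restricted set addition in finite groups}, arXiv:1210.6509.

\bibitem{Ka04} Gy. K\'arolyi, \emph{The Erd\H os--Heilbronn problem in abelian groups}, Israel J. Math. {\bf 139} (2004), 349--359.

\bibitem{Ka05a} Gy. K\'arolyi, \emph{The Cauchy--Davenport theorem in group extensions}, Enseign. Math. {\bf 51} (2005), 239--254.

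\bibitem{Ka05b} Gy. K\'arolyi, \emph{An inverse theorem for the restricted set addition in abelian groups}, J. Algebra {\bf 290} (2005), 557--593.

\bibitem{Ka09} Gy. K\'arolyi, \emph{Restricted set addition: the exceptional case of the Erd\H os--Heilbronn conjecture}, J. Combin. Theory Ser. A {\bf 116} (2009), 741--746.

\bibitem{KR12} G. K\'os and L. R\'onyai, \emph{Alon's Nullstellensatz for multisets}, Combinatorica {\bf 32} (2012), 589--605.

\bibitem{Ro96} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\end{thebibliography}

\end{document}
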